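\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\ASC}{\mathrm{ASC}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{The Tractability Frontier of Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Ezra, Feldman and Kesselheim showed that an optimal contract over $n$ actions can be found in polynomial time when the success probability is gross substitutes. The reason is that the agent's best response changes at only $O(n^2)$ critical values. Baldwin, D\"utting, Feldman and Schlesinger extended the quadratic bound to the class of All Substitutes and Complements (ASC). They conjectured that no broader anonymous, dimension-invariant demand type admits a polynomial bound.

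We prove this conjecture. Every such demand type has instances with $n^{\Omega(\log n)}$ critical values, and finding an optimal contract for it takes $n^{\Omega(\log n)}$ value and demand queries. Both lower bounds also hold when neighboring demand sets differ in at most three actions, and for submodular functions whose neighboring demand sets differ in a constant number of actions. In these two classes the agent's own problem can be solved in polynomial time with value queries.
\end{abstract}

\section{Introduction}

In the combinatorial contracts model of D\"utting et al.~\cite{DEFK}, a principal hires an agent for a project that may succeed or fail. The agent privately chooses a set $S$ from $n$ costly actions, and the project succeeds with probability $f(S)$. The principal promises the agent a share $\alpha$ of the reward. As $\alpha$ grows, the agent's choice changes at finitely many \emph{critical values}, and it suffices to search for an optimal contract among these.

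The main theorem of \cite{DEFK} states that for gross substitutes $f$ an optimal contract can be computed in polynomial time, through a bound of $O(n^2)$ on the number of critical values. For submodular $f$ the problem is NP-hard. Later work extended the positive result to supermodular functions \cite{DDPP,DFG} and to ultra functions \cite{FY}.

Baldwin et al.~\cite{BDFS} unified these results using \emph{demand types}, which classify a function by the ways its demand can change as prices move. A function is in their class ASC if each such change only adds actions, only removes actions, or swaps one action for another. They proved that ASC functions have $O(n^2)$ critical values. They also conjectured that, under two axioms called anonymity and dimension-invariance, no broader class has a polynomial bound.

\subsection{Our Contribution}

\paragraph{ASC is maximal.}
We prove the conjecture. We also show that the obstruction applies to every algorithm, including those that do not enumerate critical values.

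\medskip
\noindent\textbf{Main Theorem 1:} Let $\mathcal C$ be an anonymous, dimension-invariant family of demand types that strictly contains ASC. Then $\mathcal C$ has instances with $n^{\Omega(\log n)}$ critical values. Moreover, any randomized algorithm that finds an optimal contract for $\mathcal C$ needs $n^{\Omega(\log n)}$ value and demand queries.
\medskip

The implied constant depends on $\mathcal C$. With both oracles, an optimal contract can be found in time polynomial in $n$ and the number of critical values \cite{DDPP,DFG}. Hence the sufficient condition developed in \cite{DEFK,BDFS} becomes a characterization. For a family that satisfies the two axioms and contains ASC, the following are equivalent:
\begin{itemize}
\item the number of critical values is polynomially bounded;
\item an optimal contract can be found in polynomial time with value and demand queries;
\item the family is ASC.
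\end{itemize}

\paragraph{Hardness with easy best responses.}
Suppose that every change of demand involves a bounded number of actions. Then a demand query can be answered in polynomial time with value queries \cite{BDFS}. If the bound is two, the function is in ASC, so the principal's problem is easy too. We show that this fails already at three.

\medskip
\noindent\textbf{Main Theorem 2:} Both lower bounds hold for functions whose changes of demand involve at most $3$ actions. They also hold for submodular functions whose changes of demand involve at most $16$ actions.
\medskip

\paragraph{Techniques.}
We first show that any function outside ASC trades either two actions for two, or one action for $q\ge2$. It then suffices to build hard instances from each of these trades alone, together with the changes that ASC allows.

Our instances have $\Theta(\log n)$ levels, each with $n^{\Omega(1)}$ blocks of actions. The agent visits the blocks of a level in turn, and during each visit the next level runs through all of its blocks. The difficulty is to control the changes of demand at \emph{all} prices, not only at those induced by contracts. For this we keep the nonlinear parts of the function far apart in the cube and verify the demand type on small faces.

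\paragraph{Open problems.}
We do not know whether $n^{\Omega(\log n)}$ is tight, even when at most three actions change at a time. We also do not resolve whether value queries alone suffice for all of ASC.

\subsection{Related Work}

\paragraph{Lower bounds for contracts.}
Superpolynomially many critical values are known for coverage functions \cite{DEFK} and for matching-based functions \cite{DFG}. Ezra et al.~\cite{EFS} prove hardness of approximation with value queries. D\"utting et al.~\cite{DFGR} prove that exponentially many demand queries are needed for submodular functions. Their bound is larger than ours, but it places no restriction on the demand type. We borrow their idea of making many contracts equally good and then secretly improving one.

\paragraph{Parametric optimization.}
Running time-shifted copies of a small instance inside a larger one is the idea behind Carstensen's $n^{\Omega(\log n)}$ bound for parametric shortest paths \cite{Car}. Nested intervals of contracts also appear in the two-agent construction of Ezra et al.~\cite{EFMS}.

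\paragraph{Demand types and subdivisions of the cube.}
Demand types are due to Baldwin and Klemperer \cite{BK}. Cheung et al.~\cite{CCLV} show that a subdivision of the cube with no edges of length in $(k,2k]$ has no longer edges either. Lemma~\ref{lem:triangle} and Corollary~\ref{cor:local} adapt their argument.

\subsection{Paper Structure}

Section~\ref{sec:model} gives the definitions. Section~\ref{sec:insights} reduces Main Theorem 1 to the minimal extensions of ASC. Section~\ref{sec:clock} describes the part that all our constructions share. Sections~\ref{sec:oneq} and~\ref{sec:twotwo} treat the minimal extensions, and Section~\ref{sec:bounded} proves Main Theorem 2.

\section{Contracts and Demand Types}\label{sec:model}

\paragraph{The contract problem.}
There is a set $A$ of $n$ actions with positive costs $c(a)$, extended additively to sets. The function $f:2^A\to[0,1]$ is monotone, with $f(\emptyset)=0$. Under a contract $\alpha\in[0,1]$ the agent chooses a set $S$ maximizing $\alpha f(S)-c(S)$, breaking ties toward larger $f(S)$. The principal receives $(1-\alpha)f(S)$. A \emph{critical value} is a contract at which this $f(S)$ jumps.

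A \emph{value query} returns $f(S)$. A \emph{demand query} takes prices $p$ and returns the first maximizer of $f(S)-p(S)$ in a fixed order of the sets.

\paragraph{Exchanges.}
Let $g:2^A\to\reals$. Two distinct sets $S,T$ form an \emph{exchange} of $g$ if they are the only maximizers of $g-p$ for some $p\in\reals^A$. The \emph{type} of the exchange is the unordered pair $(|S\setminus T|,|T\setminus S|)$, and its \emph{length} is $|S\sd T|$. An exchange of type $(0,k)$ is \emph{nested}, and one of type $(1,1)$ is a \emph{swap}.

\paragraph{Demand types.}
A set $V\subseteq\{-1,0,1\}^n$ with $V=-V$ defines a \emph{demand type}. It consists of the monotone functions whose exchanges all satisfy $\chi_T-\chi_S\in V$, where $\chi$ denotes the indicator vector. A function is in ASC if each of its exchanges is nested or a swap. We write $\ASC+\sigma$ for the class that also permits the type $\sigma$.

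A family $\mathcal C$ specifies one demand type for each $n$. We use the two axioms of \cite{BDFS} in the following form. The family is \emph{anonymous} if it is closed under renaming actions. It is \emph{dimension-invariant} if it is closed under adding a redundant action, that is, one on which the function does not depend.

We call a class \emph{hard} if both conclusions of Main Theorem 1 hold for it. Algorithms are required to succeed with probability at least $1/2$ on every instance.

\section{Structural Insights}\label{sec:insights}

Positive scaling and the addition of an affine function preserve exchanges. A \emph{face} is a subcube $\{U:I\subseteq U\subseteq J\}$. Two sets in a face form an exchange of $g$ if and only if they form an exchange of its restriction to that face, since extreme prices can fix the other actions. The face \emph{spanned} by $S$ and $T$ has $I=S\cap T$ and $J=S\cup T$.

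\begin{observation}[Uncrossing]\label{obs:uncross}
If $\emptyset\ne J\subsetneq S\sd T$ and $g(S\sd J)+g(T\sd J)\ge g(S)+g(T)$, then $\{S,T\}$ is not an exchange.
\end{observation}

Indeed, the two pairs have the same total price. We say that such a $J$ \emph{uncrosses} $S$ and $T$.

\subsection{Exchanges Split into Shorter Exchanges}

An \emph{apex} of an exchange $\{S,T\}$ is a third set $U$ in the spanned face such that $\{S,U\}$ and $\{U,T\}$ are both exchanges. Their lengths add up to $|S\sd T|$.

\begin{lemma}\label{lem:triangle}
Let $\{S,T\}$ be an exchange of length $k\ge2$. The vectors $\chi_U-\chi_S$, over all apexes $U$, together with $\chi_T-\chi_S$, span a space of dimension $k$.
\end{lemma}

\begin{proof}
Restrict to the spanned face, and let $Q\subseteq\reals^k$ be the set of prices at which $S$ and $T$ are both maximizers. Each action lies in exactly one of $S,T$, so its price is bounded above and below by marginal values. At some point of $Q$ there is no other maximizer. Thus $Q$ is a polytope of dimension $k-1$, in a hyperplane normal to $\chi_T-\chi_S$.

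Take $p$ in the relative interior of a facet of $Q$. There is a further maximizer $U$ at $p$. For every such $U$, the vector $\chi_U-\chi_S$ is a normal of this facet, modulo $\chi_T-\chi_S$. So all maximizers at $p$ lie in one plane.

A plane projects injectively onto two coordinates, so it contains at most four vertices of the cube. Here these are $S$, $T$, $U$ and the antipode of $U$ in the face. The last is not a maximizer, by Observation~\ref{obs:uncross}. Hence there are exactly three maximizers, and a small change of $p$ removes any one of them. Thus $U$ is an apex. The lemma follows because the facet normals of a polytope span its ambient space.
\end{proof}

\begin{corollary}[Locality]\label{cor:local}
Let $\mathcal T\ni(0,1)$ be a set of types of length at most $L$. If all exchanges of $g$ in faces of dimension at most $2L$ have types in $\mathcal T$, then so do all exchanges of $g$.
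\end{corollary}

\begin{proof}
A shortest exchange with type outside $\mathcal T$ has an apex. So its length is at most $2L$, a contradiction.
\end{proof}

The sets $S\cap T$ and $S\cup T$ lie in one plane with $S$ and $T$. By Lemma~\ref{lem:triangle}, therefore,
\begin{equation}\label{eq:apex}
\text{every exchange of length at least $3$ has an apex other than $S\cap T$ and $S\cup T$.}
\end{equation}

\begin{proposition}\label{prop:minimal}
A function outside ASC has an exchange of type $(2,2)$, or of type $(1,q)$ for some $q\ge2$.
\end{proposition}

\begin{proof}
Take a shortest exchange that is neither nested nor a swap, and let $(a,b)$ be its type. Suppose that $a,b\ge2$ and $(a,b)\ne(2,2)$. Any apex splits it into types $(i,j)$ and $(a-i,b-j)$, both permitted in ASC. Neither is a swap, since $(a-1,b-1)$ is not permitted. So both are nested, and the apex is $S\cap T$ or $S\cup T$. This contradicts \eqref{eq:apex}.
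\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Some function in $\mathcal C$ has an exchange of a type $\sigma$ listed in Proposition~\ref{prop:minimal}. By the two axioms, $\mathcal C$ permits all vectors of type $\sigma$ for all large $n$. It also permits all nested vectors and swaps, since these occur in the ASC functions $\ind{J\subseteq S}$ and $\min\{1,|S|\}$. So $\mathcal C$ contains $\ASC+\sigma$ for all large $n$. That class is hard by Theorem~\ref{thm:oneq} or Theorem~\ref{thm:twotwo} below.
\end{proof}

\subsection{From Parametric Problems to Contracts}

It is convenient to work with arbitrary set functions. Given $g$ and $c$, let $S_\tau$ be a most expensive maximizer of $g+\tau c$, and put $\varphi_g(\tau)=c(S_\tau)-\tau$. We think of $\tau$ as time.

\begin{lemma}\label{lem:reduction}
Let $c$ be positive, let $g,g_1,\dots,g_N$ be set functions, and let $I_1,\dots,I_N\subseteq[\underline\tau,\infty)$ be disjoint intervals. Suppose that:
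\begin{itemize}
\item[(H1)] $g_i\le g$ and $g_i(\emptyset)=g(\emptyset)$, and no set has $g_i(S)\ne g(S)$ for two indices $i$;
\item[(H2)] the supremum of $\varphi_{g_i}$ on $I_i$ exceeds its supremum on $[\underline\tau,\infty)\setminus I_i$;
\item[(H3)] for $g$, the cost $c(S_\tau)$ takes at least $N$ values.
\end{itemize}
Then adding one action, scaling, and adding an affine function turns $g,g_i$ into contract instances $f,f_i$ with common costs. The instance $f$ has at least $N-1$ critical values. Finding an optimal contract for an unknown $f_i$ takes at least $N/2-1$ queries.
\end{lemma}

\begin{proof}
By adding $\underline\tau c$ to all functions, assume that $\underline\tau=0$. Let $\eta>0$ be small, add an action $o$ of cost $2/\eta$, and set
\[
f(S)=2c(S)+\eta\bigl(g(S\setminus\{o\})-g(\emptyset)\bigr).
\]
Define $f_i$ in the same way. These functions are monotone for small $\eta$. Dividing all values and costs by one constant puts the values in $[0,1]$; we suppress this constant.

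Write $\alpha=1/(2-\eta\tau)$. Then $f-c/\alpha$ equals $\eta(g+\tau c)$ up to a constant. So the agent chooses $S_\tau$, and adds $o$ exactly when $\tau\ge0$. By (H3), $f$ has at least $N-1$ critical values.

Let $\bar\tau=c(A)+1$, where $A$ excludes $o$. For $0\le\tau\le\bar\tau$, the principal's utility under $f_i$ is
\[
\frac{1-\eta\tau}{2-\eta\tau}\Bigl(\frac4\eta+2c(S_\tau)+O(\eta)\Bigr)=\frac2\eta+\varphi_{g_i}(\tau)+O(\eta).
\]
For $\tau>\bar\tau$ it is at most $2/\eta-1+O(\eta)$, and for $\tau<0$ it is $O(1)$. Also $\varphi_{g_i}(0)\ge0$, while $\varphi_{g_i}<-1$ beyond $\bar\tau$. By (H2), for small $\eta$ every optimal contract of $f_i$ has $\tau\in I_i$.

Fix the random bits of an algorithm that makes at most $k$ queries, and run it on $f$. Mark $i$ if some queried or returned set has $f_i(S)\ne f(S)$. By (H1), at most $k$ indices are marked. Since $f_i\le f$, for each unmarked $i$ the oracles of $f_i$ give the same answers as those of $f$. The resulting output is optimal for at most one $i$. For uniformly random $i$, the success probability is therefore at most $(k+1)/N$.
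\end{proof}

\section{Nested Clocks}\label{sec:clock}

This section fixes the actions and costs used in all constructions, and gives a sufficient condition for (H2) and (H3).

\paragraph{Parameters.}
Fix integers $q,D\ge2$, and put
\[
B=2^D,\qquad L=4q^2,\qquad \Lambda=20q^3,\qquad r_{D+1}=\Lambda BD,\qquad r_s=300q\,r_{s+1}.
\]
Let $\gamma_0=0$ and $\gamma_j=(20qB)^j$ for $j\ge1$. For a number $\kappa$ that is sufficiently large in terms of $q$ and $D$, set
\[
\delta_1=1/\kappa,\qquad \epsilon_s=\delta_s/\kappa,\qquad \delta_{s+1}=\epsilon_s\delta_s/\kappa .
\]
In estimates involving these scales, $O(\cdot)$ hides factors that depend only on $q$ and $D$.

\paragraph{Actions.}
Level $s\in[D]$ has $B$ \emph{blocks} $H_{s,1},\dots,H_{s,B}$ and $B$ \emph{switches} $b_{s,1},\dots,b_{s,B}$. Block $H_{s,j}$ consists of $r_s$ actions, each of cost $\epsilon_s\gamma_j$. A switch is a single action of cost $\delta_s$. When $S$ and $s$ are understood, $X$ denotes the set of level-$s$ block actions in $S$, and $x_j=|S\cap H_{s,j}|$. We write $x_{\ge j}$, $x_{>j}$ and $x_{\le j}$ for the corresponding sums.

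\paragraph{Nodes and times.}
A \emph{node} of depth $s\in\{0,\dots,D\}$ is a sequence $v=(j_1,\dots,j_s)\in[B]^s$. Its children are written $vj$, and the nodes of depth $D$ are \emph{leaves}. Define
\[
Z_v=\bigcup_{l\le s}H_{l,j_l},\qquad
\tau_v=c(Z_v)+\sum_{l\le s}j_l\delta_l,\qquad
\theta_v=\tau_v+\delta_{s+1}/2 .
\]
The \emph{window} of $v$ is $W_v=[\tau_v,\tau_v+\delta_s/8]$, except that the root has window $[0,1]$. For large $\kappa$, the windows of the children of $v$ are disjoint and lie in $W_v$. The blocks of level $s$ together with all later levels cost at most $\delta_s/16$. Finally, $c(A)$ and all $\theta_v$ are at most $1/2$.

\paragraph{Timers.}
Let $v$ have depth $s-1<D$, and put $R_i=qr_s+i\Lambda$. For an integer $y\ge0$, the \emph{timer} of $v$ is
\begin{align*}
U_v(y,S)={}&\epsilon_s(1-\tau_v)\sum_{j=1}^B(\gamma_j-\gamma_{j-1})\min\{0,\;y+x_{\ge j}-R_j\}\\
&+\delta_s\sum_{j=1}^B(1-\theta_{vj})\min\{0,\;y+\ind{b_{s,j}\in S}-R_{B+j}\}.
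\end{align*}
In each construction, $y$ measures how far the earlier levels are from $Z_v$. For $y=0$ the timer tells level $s$ when to run, and for large $y$ it vanishes.

For each of the $N=B^{D-1}$ leaves $\ell$ whose last entry is $1$, \emph{variant} $\ell$ of a construction is obtained by lowering $\theta_\ell$ to $\tau_\ell$. This increases the coefficient of one nonpositive term, in the timer of the parent of $\ell$.

\paragraph{Clocks.}
Let $\pi$ be additive, with $\pi(a)=c(a)$ for switches and $\pi(a)=c(a)+\epsilon_s\delta_s\gamma_j(j-\frac12)$ for $a\in H_{s,j}$. We allow two domains. The first is the whole cube. For the second, put $R=\sum_{s\le D}(r_s+B)$, add a \emph{reservoir} of $R$ actions with $c=\pi=0$, and keep only the sets of size $R$. We call this domain the \emph{slice}.

\begin{definition}\label{def:clock}
A function $g=\sum_{s\le D}E_s-\pi$ on either domain is a \emph{clock} if, for each $s$, there is a function $h$ such that:
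\begin{itemize}
\item[(C1)] $E_s=O(\delta_s)$, and $E_s$ depends only on level $s$ and on the block actions of earlier levels;
\item[(C2)] if the earlier block actions of $S$ are exactly $Z_v$, where $v$ has depth $s-1$, then $E_s(S)=U_v(0,S)+\epsilon_s\delta_s h(X)$;
\item[(C3)] for $j\in[B]$ and $t\in[j,j+\frac14]$, the function $h(X)+\sum_i\gamma_i(t-i+\frac12)x_i$ is larger at $X=H_{s,j}$ than at any other $X$, by at least $1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:clock}
If $g$ and its variants $g_\ell$ are clocks, then (H2) and (H3) hold on their domain, with $\underline\tau=\delta_1/2$ and $I_\ell=[\tau_\ell,\tau_\ell+\delta_{D+1}/2]$.
\end{lemma}

\begin{proof}
On the slice, every modification of a set below is completed to size $R$ by adjusting the reservoir.

\emph{Blocks.} We claim that if $v$ has depth $s$ and $\tau\in W_v$, then in every maximizer the block actions of levels $1,\dots,s$ are exactly $Z_v$. Write $v=uj$, and assume the claim for $u$. Put $t=(\tau-\tau_u)/\delta_s$, so that $t\in[j,j+\frac14]$. Replace each minimum in the timer by its second argument. By (C2), the contribution of level $s$ to $g+\tau c$ is at most
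\begin{equation}\label{eq:level}
\text{const}+\delta_s\sum_{i:\,b_{s,i}\in S}(\tau-\theta_{ui})
+\epsilon_s\delta_s\Bigl(h(X)+\sum_i\gamma_i(t-i+\tfrac12)x_i\Bigr),
\end{equation}
with equality when $|X|\le r_s$. If $X\ne H_{s,j}$, replace $X$ by $H_{s,j}$ and delete all actions of later levels. By (C1) and (C3), this gains at least $\epsilon_s\delta_s-O(\delta_{s+1})>0$. The claim follows.

Two maximizers of equal cost at different times would both be optimal at both times. So the windows of distinct leaves give distinct costs, which proves (H3).

\emph{Switches.} Let $u$ have depth $s-1$ and let $\tau\in W_u$. By the claim and (C2), the switch $b_{s,i}$ contributes exactly $\delta_s(\tau-\theta_{ui})$ and affects nothing else. In particular, it is not taken before time $\theta_{ui}$.

Now consider variant $\ell=(j_1,\dots,j_D)$. At time $\tau_\ell$, the most expensive maximizer consists of $Z_\ell$ and the first $j_s$ switches of each level $s$, apart from the reservoir. Hence $\varphi_{g_\ell}(\tau_\ell)=0$.

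\emph{Other times.} We show that $\varphi_{g_\ell}(\tau)\le-\delta_{D+1}/2$ for all $\tau\ge\underline\tau$ outside $I_\ell$. This is clear for $\tau>1$. Otherwise, let $v$ be the deepest node with $\tau\in W_v$ and $\tau\ge\theta_v$; the root qualifies. The part of $S_\tau$ in the levels up to the depth of $v$ costs at most $\tau_v$. If $v$ is a leaf, then $\tau\ge\tau_v+\delta_{D+1}/2$ and we are done.

If $v$ has depth $s-1<D$, let $j$ be the number of its children with $\theta_{vi}\le\tau$. Then
\[
c(S_\tau)\le\tau_v+j\delta_s+\delta_s/16 .
\]
If $j=0$, then $\tau\ge\theta_v=\tau_v+\delta_s/2$. If $j\ge1$, then $\tau$ lies to the right of $W_{vj}$, so $\tau\ge\tau_v+j\delta_s+\delta_s/8$. In both cases $\varphi_{g_\ell}(\tau)\le-\delta_s/16\le-\delta_{D+1}/2$.
\end{proof}

\begin{observation}\label{obs:extend}
Suppose that clocks on the slice are extended to all subsets of the $n$ actions, with sufficiently low values off the slice. If every cost is then raised by $1$, the costs are positive and (H2) and (H3) still hold.
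\end{observation}

Indeed, up to time $n+2$ the maximizers are unchanged and $\varphi$ rises by $R$. After that time, $\varphi$ is negative.

For fixed $q$ there are $n=2^{O(D)}$ actions, so $N=2^{D(D-1)}=n^{\Omega(\log n)}$. Redundant actions cover the intermediate values of $n$. To prove a class hard, it remains to find clocks that satisfy (H1) and have only the permitted exchanges. The arguments below use only $0\le\theta_v\le1/2$, so they apply to all variants at once.

\section{One Action for Many}\label{sec:oneq}

\begin{theorem}\label{thm:oneq}
For every $q\ge2$, the class $\ASC+(1,q)$ is hard.
\end{theorem}

Section~\ref{sec:front} constructs a function that trades $q$ actions for one. Section~\ref{sec:module} uses it to move the agent from block to block, and Section~\ref{sec:gates} combines the levels.

\subsection{Trading at Rate $q$}\label{sec:front}

Consider a set with $u$ \emph{light} and $w$ \emph{heavy} actions. We would like to use translates of $\min\{0,u+qw\}$, but these also have exchanges of type $(1,k)$ for $1<k<q$. We remove those exchanges by lowering the function near its kink.

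Put $m=q-1$ and $z=u+w$. Define $\Psi(u,w)=\psi(u,z)$ on $\mathbb Z^2$ by
\begin{equation}\label{eq:psi}
\psi(u,z)+mu=
\begin{cases}
qz & z\le0,\\
uz & 0\le z\le m,\\
mu & z\ge m,
\end{cases}
\qquad\text{for }0\le u\le q,
\end{equation}
and by the periodicity $\psi(u+q,z+m)=\psi(u,z)$. This is consistent, because \eqref{eq:psi} gives $\psi(q,z+m)=q\min\{0,z\}=\psi(0,z)$. The quantity $u+qw=qz-mu$ has the same period, so \eqref{eq:psi} yields
\begin{equation}\label{eq:envelope}
\Psi(u,w)\le\min\{0,u+qw\},\quad\text{with equality if }|u+qw|\ge q^2 .
\end{equation}
Also, $\psi$ is nondecreasing in $z$. Writing $\langle x\rangle=\min\{\max\{x,0\},m\}$, we have
\begin{equation}\label{eq:diff}
\psi(u+1,z)-\psi(u,z)+m=\bigl\langle z-m\lfloor u/q\rfloor\bigr\rangle .
\end{equation}
Thus $\psi$ is concave in $u$ and supermodular in $(u,z)$.

\begin{lemma}\label{lem:psi}
Let $u(S)$ and $w(S)$ count two disjoint classes of actions, up to integer offsets. Every exchange of $\Psi(u(S),w(S))$ has length at most $L$, and is nested, a swap, or of type $(1,q)$.
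\end{lemma}

\begin{proof}
Let $\{S,T\}$ be an exchange of length at least $3$. An action of $S\sd T$ in neither class would uncross it. So would two actions of the same class on opposite sides. Neither therefore occurs.

Suppose that $S\subset T$. Let $J_i$ consist of the first $i$ actions of $T\setminus S$. The value $u+qw$ is strictly monotone in $i$ along both $S\cup J_i$ and $T\setminus J_i$. If the length exceeds $4q^2$, then for some proper nonempty $J_i$ both values have absolute value at least $q^2$. By \eqref{eq:envelope} and the concavity of $\min\{0,\cdot\}$, this $J_i$ uncrosses the pair.

We may now assume that $T\setminus S$ consists of $a\ge1$ light actions and $S\setminus T$ of $b\ge1$ heavy actions. Put $d=a-b$. In $(u,z)$-coordinates, $S$ is a point $P=(u,z)$ and $T$ is $P'=(u+a,z+d)$.
\begin{itemize}
\item If $d<0$, then $-d$ heavy actions uncross the pair, by supermodularity.
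\item If $d=0$, then one light and one heavy action uncross it, by concavity.
\item If $a\ge q$ and $(a,b)\ne(q,1)$, then $q$ light actions and one heavy action uncross it, by periodicity.
\end{itemize}
It remains to exclude $1\le b<a<q$. Here $0<d<m$, and by periodicity we may assume $0\le u<q$.

Average the prices that expose $\{S,T\}$ over the permutations within each class of the spanned face. This gives $\lambda,\mu$ such that, on that face, $\psi+mu-\lambda u-\mu z$ is maximized only at $P$ and $P'$. The face also contains the points
\[
P+(1,0),\quad P+(1,1),\quad P-(0,1),\quad P'-(1,0),\quad P'-(1,1),\quad P'+(0,1).
\]
Comparing with $P+(1,0)$ and $P'-(1,0)$, and using \eqref{eq:diff}, gives
\[
\langle z\rangle<\lambda<\bigl\langle z+d-m\lfloor(u+a-1)/q\rfloor\bigr\rangle .
\]
Since $d<m$, this forces $u+a\le q$. So \eqref{eq:psi} applies to the whole face. Moreover $0<\lambda<m$, $z<m$ and $z+d>0$. Let $\Theta$ be the increase of $\psi+mu$ from $P$ to $P'$. As the two points are tied,
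\[
\Theta=\lambda a+\mu d=\lambda b+(\lambda+\mu)d .
\]

\textbf{Case 1:} $z<0$. Then $z+d<m$, and $\Theta=(u+a)(z+d)-qz\le qd$. But comparing with $P+(1,1)$ gives $\lambda+\mu>q$, so $\Theta>qd$.

\textbf{Case 2:} $z+d>m$. Then $z>0$, and $\Theta=m(u+a)-uz\ge ma$. But comparing with $P'-(1,1)$ gives $\lambda+\mu<m$, so $\Theta<ma$.

\textbf{Case 3:} $0\le z$ and $z+d\le m$. Now $z<\lambda<z+d$, and
\[
\Theta=za+(u+a)d=(z+d)a+ud .
\]
If $z+d<m$, comparing with $P'+(0,1)$ gives $\mu>u+a$, so $\lambda a+\mu d>\Theta$. Otherwise $z>0$. Then comparing with $P-(0,1)$ gives $\mu<u$, so $\lambda a+\mu d<\Theta$.

Each case is a contradiction.
\end{proof}

\subsection{One Level}\label{sec:module}

Let $v$ have depth $s-1<D$. Write $r=r_s$ and $\rho_i=3r/5+i\Lambda$, so that $\rho_i\le4r/5$ for $i\le B$. The \emph{module} of $v$ is
\[
M_v(y,S)=U_v(y,S)+\epsilon_s\delta_s\sum_{i=1}^{B-1}B\gamma_i\,\Psi(x_{\le i},\;x_{>i}+y-\rho_i).
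\]
The \emph{argument} of the $i$-th $\Psi$-term is $K_i=x_{\le i}+q(x_{>i}+y-\rho_i)$. The argument of a timer term is the second entry of its minimum. We say that $(y,S)$ is \emph{near block $j$} if $y+|X\sd H_{s,j}|\le r/20$.

\begin{lemma}\label{lem:module}
\begin{itemize}
\item[(a)] $M_v\le0$, and $M_v=0$ whenever $y\ge(q+1)r$.
\item[(b)] Let $y$ be an affine function of the actions of earlier levels, with coefficients in $\{0,\pm1\}$. On a face of dimension at most $2L$, at most one term of $M_v$ is not affine.
\item[(c)] Near block $j$, all terms of $M_v$ are affine, and each action of $H_{s,j}$ has marginal value at least $\epsilon_s$.
\item[(d)] $M_v$ is nondecreasing in $y$ and in $S$.
\item[(e)] Put $\sigma_j=\sum_{i=j}^{B-1}B\gamma_i$. Then (C3) holds for
$h(X)=\sum_{i<B}B\gamma_i\Psi(x_{\le i},x_{>i}-\rho_i)-\sum_j\sigma_jx_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{eq:envelope} and $R_{2B}\le(q+1)r$.

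(b) List $K_1,\dots,K_{B-1}$, followed by the timer arguments in the order of their thresholds $R_i$. At every set, each entry of this list exceeds the next by at least $\Lambda-1>18q^3$. One action changes an argument by at most $q$. So the argument of a term that is not affine on the face has absolute value at most $q^2+2qL\le9q^3$ throughout the face. This can hold for only one term.

(c) Near block $j$ we have $K_i\ge q(r-r/20-4r/5)\ge q^2$ for $i<j$. For $i\ge j$ we have $K_i\le r+qr/20-3qr/5\le-qr/20\le-q^2$. All timer arguments are negative. So all terms are affine with nonnegative slopes, and the timer gives slope $\epsilon_s(1-\tau_v)\gamma_j\ge\epsilon_s$ on $H_{s,j}$.

(d) The only possible decrease comes from adding a light action to a $\Psi$-term with $K_i<q^2$. The total loss is $O(\epsilon_s\delta_s)$. In this situation $y+x_{\ge1}<q\rho_i+q^2<R_1$, so the first timer term gains at least $\epsilon_s$.

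(e) Bound the $i$-th $\Psi$ from above by $0$ for $i<j$, and by $K_i$ for $i\ge j$. By the proof of (c), these bounds are tight at $H_{s,j}$. In the resulting affine upper bound on the function in (C3), the coefficient of $x_l$ is
\[
\begin{array}{ll}
\text{at least }\gamma_j/2 & \text{if }l=j,\\[2pt]
\text{at most }\gamma_l(B-\frac14)-B\gamma_l=-\gamma_l/4 & \text{if }l<j,\\[2pt]
\text{at most }qB\sum_{i<l}\gamma_i-\gamma_l/4\le-\gamma_l/8 & \text{if }l>j.
\end{array}
\]
As $\gamma_l\ge8$, this proves (C3).
\end{proof}

\subsection{Combining the Levels}\label{sec:gates}

We turn on a module only when $S$ contains $Z_v$. The next lemma shows that this creates only ASC exchanges. Let $\operatorname{ess}(\Gamma)$ be the maximum, over sets $T$, of the number of actions $a\in T$ with $\Gamma(T\setminus\{a\})\ne\Gamma(T)$.

\begin{lemma}\label{lem:gate}
Let $\Gamma\le0$ be monotone and independent of the actions in $Z$. Every exchange of $G(S)=\ind{Z\subseteq S}\,\Gamma(S)$ is an exchange of $\Gamma$, a swap, or a nested exchange of length at most $1+\operatorname{ess}(\Gamma)$.
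\end{lemma}

\begin{proof}
Let $\{S,T\}$ be an exchange of $G$. If both sets contain $Z$, it is an exchange of $\Gamma$.

Suppose that neither does. If they miss a common action of $Z$, then $G$ vanishes on the spanned face, and the length is $1$. Otherwise, pick $z\in Z\setminus S$ and $z'\in Z\setminus T$. Any third action of $S\sd T$ would uncross the pair, so it is a swap.

Finally, let $Z\subseteq T$ and $z\in Z\setminus S$. An action of $S\setminus T$ would uncross the pair, by monotonicity. So $S\subset T$. Any $a\in T\setminus S$ other than $z$ satisfies $G(S\cup\{a\})=G(S)=0$, and hence must satisfy $G(T\setminus\{a\})<G(T)$. Since $G(T)\le0$, this implies $a\notin Z$ and $\Gamma(T\setminus\{a\})<\Gamma(T)$.
\end{proof}

For $v$ of depth $s-1$, let $y_v(S)$ count the block actions of $S$ in levels before $s$ that are not in $Z_v$. Put $\Gamma_v=0$ at the leaves, and otherwise
\[
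\Gamma_v(S)=M_v(y_v(S),S)+\sum_{j=1}^B\ind{H_{s,j}\subseteq S}\,\Gamma_{vj}(S).
\]
Note that $\Gamma_v$ does not depend on the actions in $Z_v$. Since $y_{vj}\ge y_v$, we also have $\Gamma_v\le0$, and $\Gamma_v=0$ when $y_v\ge(q+1)r_s$.

\begin{lemma}\label{lem:glue}
Let $v$ have depth $s-1<D$. Then $\Gamma_v$ is monotone and $\operatorname{ess}(\Gamma_v)\le5qr_s$. Its exchanges are nested, swaps, or of type $(1,q)$, and have length at most $6qr_{s+1}$.
\end{lemma}

\begin{proof}
We use induction from the leaves up. Call the $j$-th summand the $j$-th \emph{child term}. If it is nonzero at $S$, then
\begin{equation}\label{eq:support}
y_v(S)+|X\sd H_{s,j}|<(q+1)r_{s+1}.
\end{equation}

\emph{Monotonicity.} Adding an action can decrease a child term only by completing $H_{s,j}$, and the loss is $O(\delta_{s+1})$. By \eqref{eq:support} this happens near block $j$, where the module gains at least $\epsilon_s$. Together with Lemma~\ref{lem:module}(d), this proves monotonicity.

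\emph{The bound on $\operatorname{ess}$.} Fix $T$. Suppose that deleting $a$ changes the module. Then $a$ is a level-$s$ switch, or it is counted by some sum $y_v+x_{\ge j}$ that is at most $(q+1)r_s$ at $T$. For a $\Psi$-term we may take $j=1$. These sums count nested sets, so there are at most $B+(q+1)r_s$ such actions.

By \eqref{eq:support}, at most one child term can change when an action is deleted from $T$. It accounts for at most $r_s+5qr_{s+1}$ further actions. The total is at most $5qr_s$.

\emph{Exchanges.} A timer term is a concave function of a count, so by uncrossing its exchanges have length $1$ or are swaps. By Lemma~\ref{lem:psi}, Lemma~\ref{lem:module}(b) and Corollary~\ref{cor:local}, the module has only permitted exchanges, of length at most $L$. By induction and Lemma~\ref{lem:gate}, each child term has only permitted exchanges, of length at most $6qr_{s+1}$.

Consider a face of dimension at most $12qr_{s+1}$. If all child terms vanish on it, then $\Gamma_v$ equals the module there. Otherwise \eqref{eq:support} holds for some $j$ at some set of the face. Since $(13q+1)r_{s+1}\le r_s/20$, the whole face is near block $j$. The module is then affine on the face, and the other child terms vanish. In both cases all exchanges in the face are as claimed, and Corollary~\ref{cor:local} completes the proof.
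\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneq}]
Let
\[
E_s(S)=\sum_{v\text{ of depth }s-1}\ind{Z_v\subseteq S}\,M_v(y_v(S),S)-\epsilon_s\delta_s\sum_j\sigma_jx_j .
\]
Then $g=\sum_sE_s-\pi$ differs from $\Gamma_{\mathrm{root}}$ by an additive function. By Lemma~\ref{lem:glue}, it has only permitted exchanges. Conditions (C1) and (C2) are immediate, and (C3) is Lemma~\ref{lem:module}(e).

The variant with parent $v$ differs from $g$ only where $Z_v\subseteq S$ and $y_v(S)<(q+1)r_D$. These regions exclude $\emptyset$. They are disjoint, since containing $Z_{v'}$ for another node $v'$ of the same depth forces $y_v\ge r_{D-1}$. So (H1) holds, and Lemmas~\ref{lem:clock} and~\ref{lem:reduction} apply.
\end{proof}

\section{Two Actions for Two}\label{sec:twotwo}

\begin{theorem}\label{thm:twotwo}
The class $\ASC+(2,2)$ is hard.
\end{theorem}

Here no exchange that raises the cost can reduce the number of actions, so we work on the slice. We first build the clock, and then extend it to the cube using only nested exchanges. Use the parameters for $q=2$.

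\subsection{A Clock on the Slice}

Put $m_v(S)=|Z_v\setminus S|$. To a node $v$ of depth $s-1<D$ we assign the terms of $U_v(m_v(S),S)$, and the $B$ \emph{block terms}
\[
\epsilon_s\delta_s\,\frac{\gamma_j}{8}\,\min\bigl\{0,\;2m_{vj}(S)-|X\setminus H_{s,j}|-r_s/4\bigr\},\qquad j\in[B].
\]
Let $E_s$ be the sum of all terms of nodes of depth $s-1$, and let $g=\sum_sE_s-\pi$. The coefficients of each argument lie in $\{-1,0,1\}$ or in $\{-2,-1,0\}$. Since $|S|=R$, for $v$ of depth $s-1$ we have
\begin{equation}\label{eq:spare}
|S\setminus Z_v|\le m_v(S)+2r_s .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $\Phi$ consist of the sets of size $R$ in a face of dimension at most $8$. At most one term of $g$ is not affine on $\Phi$. Moreover, if a node $v$ of depth $s-1$ has $m_v\le3r_s$ on $\Phi$, then the terms of all other nodes of that depth vanish on $\Phi$.
\end{lemma}

\begin{proof}
Let $v$ have depth $s-1$. Suppose that its $j$-th block term is nonzero somewhere on $\Phi$. By \eqref{eq:spare} for $vj$, the argument of this term is at least $m_{vj}-2r_{s+1}-r_s/4$. Hence $m_{vj}\le r_s/3$ throughout $\Phi$. By \eqref{eq:spare} again, for $i\ne j$,
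\[
m_{vi}\ge 2r_s/3-2r_{s+1}>r_s/3,\qquad\text{and}\qquad m_v+|X|+1<2r_s .
\]
So the other block terms of $v$ vanish on $\Phi$, and its timer is affine there. Also, any two timer arguments differ by at least $\Lambda-1$. Thus each node has at most one term that is not affine on $\Phi$. If any term of $v$ is nonzero somewhere on $\Phi$, then $m_v\le3r_s$ throughout $\Phi$.

Now assume that $m_v\le3r_s$ on $\Phi$, and let $v'$ have depth at most $s-1$. If $v'$ is not a prefix of $v$, then $Z_{v'}$ contains a block, of some level $l$, that is disjoint from $Z_v$. By \eqref{eq:spare},
\[
m_{v'}\ge r_l-5r_s>3r_{l+1}.
\]
As $v'$ has depth at least $l$, all its terms vanish on $\Phi$. This proves the second claim.

If $v'$ is a proper prefix of $v$, let $v'j$ be the next prefix. Then $m_{v'j}\le3r_s$, so the $j$-th block term of $v'$ has a negative argument throughout $\Phi$. By the first paragraph, all terms of $v'$ are affine on $\Phi$. The first claim follows by taking $v$ to be a deepest node with a term that is not affine.
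\end{proof}

Condition (C1) is clear. Applying Lemma~\ref{lem:slice} to single sets gives (H1) on the slice, and gives (C2) with
\[
h(X)=\sum_j\frac{\gamma_j}{8}\min\bigl\{0,\;2(r_s-x_j)-(|X|-x_j)-r_s/4\bigr\}.
\]
For (C3), bound the $j$-th minimum by its second argument and the others by $0$. These bounds are tight at $H_{s,j}$. In the resulting affine function, the coefficient of $x_j$ is at least $\gamma_j/4$. The coefficient of $x_l$ is at most $B\gamma_l-\gamma_j/8\le-\gamma_j/10$ for $l<j$, and at most $-\gamma_l/4$ for $l>j$. So $g$ is a clock.

\subsection{Extending to the Cube}

\begin{proof}[Proof of Theorem~\ref{thm:twotwo}]
Let $G$ bound the absolute values of $g$ and its variants on the slice. Off the slice, give all of them the value
\[
-M\bigl(1-2^{-\left||S|-R\right|}\bigr),
\]
where $M$ is sufficiently large. Then (H1) holds. By Lemmas~\ref{lem:clock} and~\ref{lem:reduction} and Observation~\ref{obs:extend}, it remains to check the exchanges.

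Let $\{S,T\}$ be an exchange at prices $p$ that is not nested. Pick $a\in S\setminus T$ and $b\in T\setminus S$. If $|S|\ne R$, then optimality of $S$ gives
\[
p_b-p_a\ge g(S\cup\{b\})+g(S\setminus\{a\})-2g(S)\ge M2^{-n-1}-G .
\]
But replacing $b$ by $a$ in $T$ changes $g$ by at most $2G$, so optimality of $T$ gives $p_b-p_a\le2G$. This is impossible for large $M$. By symmetry, both sets lie on the slice, and the type is $(k,k)$ for some $k$.

Suppose that $k\ge3$ occurs, and take the least such $k$. The apex given by \eqref{eq:apex} is incomparable with $S$ or $T$, so it lies on the slice. Hence $k\le4$. By Lemma~\ref{lem:slice}, on the slice sets of the spanned face, $g$ is an affine function plus a nonnegative multiple of $\min\{0,K\}$. Here $K$ is affine, with coefficients among three consecutive integers, which we call weights.

By concavity, it suffices to find a proper nonempty $J$, with equally many actions from both sides, such that $K(S\sd J)$ lies between $K(S)$ and $K(T)$. There are three cases.
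\begin{itemize}
\item Some weight occurs on both sides. Take one action of this weight from each.
\item One side has only the middle weight, and the other has both extreme weights. Take two actions of the middle weight and one of each extreme weight.
\item All weights on one side are below all weights on the other. Take any one action from each side.
\end{itemize}
In each case $J$ uncrosses $S$ and $T$, a contradiction.
\end{proof}

\section{Exchanges of Bounded Length}\label{sec:bounded}

The construction of Section~\ref{sec:oneq} has long nested exchanges. For $q=2$ we can avoid them by measuring the distance to $Z_v$ in both directions.

\begin{proof}[Proof of Main Theorem 2]
Take $q=2$, so that $L=16$ and $\Psi(u,w)=\min\{0,u+2w\}$. For $v$ of depth $s-1$, let $d_v(S)$ be the Hamming distance between $Z_v$ and the block actions of $S$ in levels before $s$. Set
\[
E_s(S)=\sum_{v\text{ of depth }s-1}M_v(d_v(S),S)-\epsilon_s\delta_s\sum_j\sigma_jx_j,
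\qquad g=\sum_sE_s-\pi .
\]
The module of $v$ vanishes unless $d_v<3r_s$. Distinct nodes of depth $s-1$ have $d_v+d_{v'}\ge2r_{s-1}$. With Lemma~\ref{lem:module}(e), this shows that $g$ is a clock and that (H1) holds.

Consider a face of dimension at most $32$. Let $v$, of depth $s-1$, be a deepest node with a term that is not affine on it, if there is one. Then $d_v\le4r_s$ on the face. The modules of the proper prefixes of $v$ are affine there, by Lemma~\ref{lem:module}(c). Any other node $v'$ of depth at most $s-1$ differs from $v$ at some level $l$. It satisfies $d_{v'}\ge2r_l-4r_s\ge3r_{l+1}$, so its module vanishes.

By Lemma~\ref{lem:module}(b), on this face $g$ is therefore an affine function plus a nonnegative multiple of $\min\{0,K\}$. Here $K$ is affine, with coefficients in $\{0,\pm1,\pm2\}$.

\emph{Length three.} Let $S,T$ lie in the face, with $|S\sd T|\ge4$ and $\Sigma=K(T)-K(S)\ge0$. Toggling an action of $S\sd T$ in $S$ changes $K$ by an integer in $[-2,2]$. By concavity, any proper nonempty $J$ whose total change lies in $[0,\Sigma]$ uncrosses the pair.

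If some change is $0$, or if $\Sigma\ge2$, a single action will do. If two changes cancel, take those two. Otherwise both signs occur, and all changes lie in $\{2,-1\}$ or all lie in $\{1,-2\}$. Since $\Sigma\le1$ and there are at least four changes, at least two have absolute value $1$. So three of the changes sum to zero.

By Corollary~\ref{cor:local}, all exchanges of $g$ have length at most $3$. Lemmas~\ref{lem:clock} and~\ref{lem:reduction} now give the first claim.

\emph{Submodular functions.} Add the reservoir, on which $g$ does not depend, and consider $g(S)-M(|S|-R)^2$. For large $M$ this function is submodular, and on the slice it is a clock. So Observation~\ref{obs:extend} and Lemma~\ref{lem:reduction} apply, and the latter preserves submodularity.

Let $S,T$ lie in a face of dimension at most $32$, with $\Sigma=K(T)-K(S)\ge0$. Divide $S\sd T$ into \emph{pieces}: as many pairs from opposite sides as possible, and then single actions. For any union $J$ of pieces, $|S\sd J|$ lies between $|S|$ and $|T|$. Hence a proper nonempty union whose total change in $K$ lies in $[0,\Sigma]$ uncrosses the pair. Each piece changes $K$ by an integer in $[-4,4]$.

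Suppose that there are at least nine pieces. If $\Sigma\ge4$, take one piece with nonnegative change. Otherwise order the pieces as follows. Whenever possible, choose a negative change if the running sum is positive, and a nonnegative change if it is not. All running sums then lie in $[-3,4]$. Among the first nine, counting the empty sum, two coincide. The pieces between them uncross the pair.

So an exchange in the face has at most eight pieces, and length at most $16$. Corollary~\ref{cor:local} extends this bound to the whole cube.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFS}
E.~Baldwin, P.~D\"utting, M.~Feldman, and M.~Schlesinger.
Combinatorial contracts through demand types.
arXiv:2604.15125, 2026.

\bibitem{BK}
E.~Baldwin and P.~Klemperer.
Understanding preferences: ``demand types'', and the existence of equilibrium with indivisibilities.
\emph{Econometrica}, 87(3), 2019.

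\bibitem{Car}
P.~J.~Carstensen.
\emph{The complexity of some problems in parametric linear and combinatorial programming}.
PhD thesis, University of Michigan, 1983.

\bibitem{CCLV}
N.~Cheung, T.~Chin, G.~Liu, and C.~Vinzant.
Valuated delta matroids and principal minors of Hermitian matrices.
arXiv:2507.16275, 2025.

\bibitem{DDPP}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad.
On supermodular contracts and dense subgraphs.
In \emph{SODA}, 2024.

\bibitem{DEFK}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{FOCS}, 2021. arXiv:2109.14260.

\bibitem{DFG}
P.~D\"utting, M.~Feldman, and Y.~Gal-Tzur.
Combinatorial contracts beyond gross substitutes.
In \emph{SODA}, 2024. arXiv:2309.10766.

\bibitem{DFGR}
P.~D\"utting, M.~Feldman, Y.~Gal-Tzur, and A.~Rubinstein.
When contracts get complex: information-theoretic barriers.
arXiv:2403.09794, 2024.

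\bibitem{EFMS}
T.~Ezra, M.~Feldman, M.~Molina, and M.~Schlesinger.
Sources of complexity in multi-agent combinatorial contracts.
arXiv:2611.41397, 2026.

\bibitem{EFS}
T.~Ezra, M.~Feldman, and M.~Schlesinger.
On the (in)approximability of combinatorial contracts.
In \emph{ITCS}, 2024.

\bibitem{FY}
M.~Feldman and L.~Yashin.
Ultra efficient contracts: pushing the boundaries of tractable contract design.
arXiv:2506.18008, 2025.

\end{thebibliography}

\end{document}
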